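# Sharp Sobolev and Schauder regularity up to the corners for Heston-type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feehan and Pop proved higher-order regularity for the elliptic Heston equation up to the degenerate boundary, but away from the corners where it meets the Dirichlet boundary. We determine exactly when such regularity holds up to the corners. The result covers all dimensions, smooth variable coefficients, all orders of differentiability, and both the $L^p$ and Hölder scales. The necessary and sufficient condition is an inequality involving the first zero of a hypergeometric function. We also show that smooth data never guarantee smoothness up to a transversal corner, and we find the Heston parameters for which global weighted $H^2$ regularity always holds.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, $y=z_d$ and $\mathbb H=\{y>0\}\subset\mathbb R^d$. A domain $\Omega$ is *admissible* if $\Omega=\mathcal D\cap\mathbb H$, where $\mathcal D$ is a bounded smooth open set whose boundary meets $\partial\mathbb H$ transversally in a nonempty set $E$. The points of $E$ are the *corners*. Put $\Gamma_0=\mathcal D\cap\partial\mathbb H$ and $\Gamma_1=\partial\mathcal D\cap\mathbb H$. We study

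$$Au:=-y\,a^{ij}u_{ij}-b^iu_i+cu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_1. \tag{1}$$

The coefficients belong to $C^\infty(\bar\Omega)$, the matrix $a$ is symmetric and positive definite on $\bar\Omega$, and $c\ge0$. We assume $\beta:=b^d/a^{dd}>0$ on $\bar\Gamma_0$, and write $\beta_*=\min_{\bar\Gamma_0}\beta$. No condition is imposed on $\Gamma_0$.

The main example is the Heston operator

$$Au=-\tfrac y2(u_{xx}+2\varrho\sigma u_{xy}+\sigma^2u_{yy})-(c_0-q-\tfrac y2)u_x-\kappa(\theta-y)u_y+c_0u,$$

where $\sigma\neq0$, $|\varrho|<1$, $\kappa,\theta>0$ and $c_0\ge0$. As in [FP1], set

$$\beta=\frac{2\kappa\theta}{\sigma^2},\qquad b_1=c_0-q-\frac{\kappa\theta\varrho}{\sigma},\qquad \mathfrak w=y^{\beta-1}e^{-\gamma\sqrt{1+x^2}-2\kappa y/\sigma^2}.$$

Let $L^p_m=L^p(y^m\,dz)$, with norm $\|\cdot\|_m$. The space $W^{k,p}_m$ consists of the functions whose derivatives up to order $k$ lie in $L^p_m$. For $m>-1$, Hardy's inequality gives

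$$\|u\|_{W^{k+2,p}_{m+p}(\Omega)}\asymp\|u\|_{W^{k+1,p}_m(\Omega)}+\|yD^{k+2}u\|_{L^p_m(\Omega)}.$$

For $p=2$ and $m=\beta-1$, this is the space $H^{k+2}(\Omega,\mathfrak w)$ of [FP1].

For $0<\alpha<1$, let $[\cdot]_\alpha$ be the Hölder seminorm for the distance

$$d_c(z,z')=\frac{|z-z'|}{\sqrt{y+y'+|z-z'|}}.$$

The Daskalopoulos–Hamilton spaces [DH], written $C_s^{k,\alpha}$ and $C_s^{k,2+\alpha}$ in [FP1], have norms

$$\|u\|_{\mathcal C^{k,\alpha}}=\sum_{j\le k}\big(\sup|D^ju|+[D^ju]_\alpha\big),\qquad \|u\|_{\mathcal C^{k,2+\alpha}}=\|u\|_{\mathcal C^{k+1,\alpha}}+\|yD^{k+2}u\|_{\mathcal C^{0,\alpha}}.$$

Ordinary Hölder spaces are written $C^\mu$.

### 1.2. Previous results

**Away from the corners.** The main theorem of Feehan and Pop [FP1, Theorem 1.3] concerns variational solutions of the Heston equation with $b_1=0$. It states that $f\in W^{k,2}(\mathfrak w)$ implies $u\in\mathscr H^{k+2}(\mathfrak w)$ on half-balls away from $E$. The space $\mathscr H^{k+2}$ is larger than $H^{k+2}$, since it puts extra powers of $y$ on normal derivatives. Optimal Schauder estimates away from $E$ were proved in [FP2]. Second-order $L^p_m$ estimates on the whole half-space are due to Metafune, Negro and Spina [MNS] and, with oblique drift, to Negro [N].

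**At the corners.** For the Heston operator, [FP3] proves Hölder continuity with an unspecified exponent. For general $A$, Feehan [F] constructs bounded solutions and leaves their continuity at $E$ open. There are also results for planar model problems. Bazalii and Degtyarev [BD] obtain weighted Hölder estimates for a degenerate equation in an angle. Larin [L] treats equations with the Bessel operator near an angular point, in special weighted spaces, using Legendre functions. Kim, Jeon and Oh [KJO] study the different problem of a free boundary touching $\{y=0\}$ tangentially.

A global weighted $L^2$ gradient estimate is left open in [FP1, §1.4]. Higher-order regularity at the corners and the extension to general $A$ are proposed in [FP1, §1.5]. The global Schauder theory is left open in [FP2, §1.3]. To my knowledge, no necessary and sufficient condition for global regularity in these spaces was known, even for the Heston operator.

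### 1.3. The corner exponent

Fix $z_*\in E$ and take it as the origin. Choose linear coordinates $(t,x,y)\in\mathbb R^{d-2}\times\mathbb R^2$, with the same $y$, in which $a(z_*)/a^{dd}(z_*)$ is the identity and the tangent cone of $\Omega$ is

$$K=\{0<\vartheta<\omega\},\qquad x+iy=re^{i\vartheta},\qquad 0<\omega<\pi .$$

This determines $x$ and $\omega$. Freezing the coefficients of $-A/a^{dd}$ and dropping $c$ gives

$$L=y\Delta+\beta\partial_y+\tau\partial_x+\mathbf v\cdot\nabla_t .$$

A function $r^\mu\phi(\vartheta)$ is annihilated by $L$ exactly when

$$\phi''+(\beta\cot\vartheta-\tau)\phi'+\mu(\mu+\beta+\tau\cot\vartheta)\phi=0. \tag{2}$$

The indicial roots at $0$ are $0$ and $1-\beta$. Hence (2) has a unique solution $\phi_\mu$ analytic on $[0,\pi)$ with $\phi_\mu(0)=1$, and it depends analytically on the parameters. Explicitly,

$$\phi_\mu(\vartheta)=e^{-i\mu\vartheta}\,{}_2F_1\Big(-\mu,\frac{\beta+i\tau}2;\beta;1-e^{2i\vartheta}\Big),$$

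continued analytically from $\vartheta=0$. Put $h_\mu=r^\mu\phi_\mu$. This is a polynomial when $\mu$ is a nonnegative integer. Define

$$\lambda(z_*)=\min\{\mu>0:\phi_\mu(\omega)=0\},\qquad \lambda_*=\min_E\lambda .$$

Both minima exist, by Lemma 6.

### 1.4. New results

Let $k\ge0$ be an integer. We consider two scales of spaces, each with an index $s$.

**(S)** For $1<p<\infty$ and $0<(m+1)/p<\beta_*$:

$$X=\{u\in W^{k+2,p}_{m+p}(\Omega):u|_{\Gamma_1}=0\},\qquad Y=W^{k,p}_m(\Omega),\qquad s=k+1-\frac{m+2}p .$$

**(H)** For $0<\alpha<1$:

$$X=\{u\in\mathcal C^{k,2+\alpha}(\bar\Omega):u|_{\Gamma_1}=0\},\qquad Y=\mathcal C^{k,\alpha}(\bar\Omega),\qquad s=k+1+\frac\alpha2 .$$

**Theorem 1.** *In both cases $A:X\to Y$ is injective. It is an isomorphism if and only if $s<\lambda_*$.*

There are no additional weights at $E$, no compatibility conditions on $f$, and no exceptional values of $s$.

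For $f\in C^\infty(\bar\Omega)$, let $Gf$ be the unique bounded solution of (1) in $C^\infty(\bar\Omega\setminus E)$; see Section 2.

**Theorem 2.** *(a) If $f\in C^\infty(\bar\Omega)$, then $Gf\in C^\mu(\bar\Omega)$ for all $0<\mu<\lambda_*$.*

*(b) There is $f\in C^\infty(\bar\Omega)$ such that $Gf\notin C^\mu(\bar\Omega)$ for every $\mu>\lambda_*$. If $\lambda_*$ is not an integer, every nonzero $f\in C_c^\infty(\Omega)$ with $f\ge0$ has this property.*

In particular, the hypothesis of global smoothness discussed in [FP1, Remark 3.12] is false in general.

The next result strengthens [FP1, Theorem 1.3] directly, and uses the terminology of that paper.

**Corollary 3.** *Let $A$ be the Heston operator with $b_1=0$, and let $\mathscr O\subset\mathbb H$ be a domain. Let $u\in H^1(\mathscr O,\mathfrak w)$ be a variational solution of $Au=f\in L^2(\mathscr O,\mathfrak w)$. Let $k\ge0$, $2\le p<\infty$, $z_0\in\partial\mathbb H$ and $R<R_0$, and write $B_R^+=\mathscr O\cap B_R(z_0)$. Assume one of the following.*

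*(i) $B^+_{R_0}=\mathbb H\cap B_{R_0}(z_0)$.*

*(ii) In $B_{R_0}(z_0)$, the domain $\mathscr O$ agrees with an admissible domain whose only corner there is $z_0$, and $u=0$ on $\Gamma_1$ in the $H^1$ sense. Moreover $k+1-(\beta+1)/p<\lambda(z_0)$.*

*If $f\in W^{k,p}(B_{R_0}^+,\mathfrak w)$, then, with $C$ independent of $u$ and $f$,*

$$\|u\|_{W^{k+1,p}(B_R^+,\mathfrak w)}+\|yD^{k+2}u\|_{L^p(B_R^+,\mathfrak w)}\le C\big(\|f\|_{W^{k,p}(B_{R_0}^+,\mathfrak w)}+\|u\|_{L^2(B_{R_0}^+,\mathfrak w)}\big).$$

*The condition on $\lambda(z_0)$ in (ii) cannot be weakened.*

Case (i) replaces $\mathscr H^{k+2}$ by $H^{k+2}$ and follows fairly quickly from [N]. The main new content is case (ii).

**Corollary 4.** *The Heston operator is an isomorphism from $\{u\in H^2(\Omega,\mathfrak w):u|_{\Gamma_1}=0\}$ onto $L^2(\Omega,\mathfrak w)$ for every admissible $\Omega$ if and only if $2\kappa\theta\ge\sigma^2$ or $b_1=0$.*

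Thus the condition $b_1=0$, treated as a normalization in [FP1], is a real restriction.

**Examples.**

- We have $\phi_1=\cos\vartheta-(\tau/\beta)\sin\vartheta$. By Lemma 6, $\lambda(z_*)>1$ exactly when $b(z_*)$ points strictly out of $\mathcal D$. For the Heston operator on a domain with vertical sides at both ends of $\Gamma_0$, global Schauder regularity therefore fails for every $k$ and $\alpha$.
- If $\beta=2$ and $\tau=0$, then $\phi_\mu=\frac{\sin((\mu+1)\vartheta)}{(\mu+1)\sin\vartheta}$ and $\lambda=\pi/\omega-1$. So $H^{k+2}(\mathfrak w)$ regularity holds exactly when $\omega<2\pi/(2k+1)$.

**Origin of the methods.** That homogeneous solutions govern corner behaviour is Kondrat'ev's principle [K]. For $\tau=0$, equation (2) is the classical Gegenbauer equation. Homogeneous barriers on cones go back to Miller [M]. The gluing of local polynomials in Proposition 11 follows ideas of Whitney and of Maz'ya and Plamenevskii; see [MR]. Lemma 10 is a differential form of the Schur test.

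## 2. Preliminaries

We use the classical uniformly elliptic theory [GT] and the following three results.

**(T1)** [FP2, Theorem 1.1 and Corollary 1.9]. Let $B'\subsetneq B$ be concentric half-balls centred on $\partial\mathbb H$. For $u\in\mathcal C^{k,2+\alpha}(B)$,

$$\|u\|_{\mathcal C^{k,2+\alpha}(B')}\le C\big(\|Au\|_{\mathcal C^{k,\alpha}(B)}+\sup_B|u|\big).$$

The constant depends on $A$ only through the ellipticity of $a$, a positive lower bound for $b^d$ on $\{y=0\}$, and the $\mathcal C^{k,\alpha}$ norms of the coefficients. If $u\in\mathcal C^{0,2+\alpha}$ and $Au$ is smooth, then $u$ is smooth up to $\{y=0\}$.

**(T2)** [F, Theorem 1.4]. If $\min c>0$ and $f\in\mathcal C^{0,\alpha}(\bar\Omega)$, then (1) has exactly one bounded solution that is continuous on $\Omega\cup\Gamma_1$ and locally $\mathcal C^{0,2+\alpha}$ on $\Omega\cup\Gamma_0$.

**(T3)** [N, §§1–2, oblique derivative case with degeneracy exponent $1$]. If $1<p<\infty$ and $0<(m+1)/p<\beta$, then $\|yD^2u\|_m\le C\|Lu\|_m$ for all $u\in C_c^\infty(\bar{\mathbb H})$.

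For large $N$ and then large $C$, the function $\Theta=C-e^{Ny}$ is positive on $\bar\Omega$ and satisfies $A\Theta\ge1$. Applying (T2) to $v\mapsto\Theta^{-1}A(\Theta v)$ extends (T2) to $c\ge0$. Together with (T1), this defines $G$.

**Comparison principle.** Let $U\subset\Omega\cup\Gamma_0$ be relatively open. Suppose $v\in C^2(U)$, $Av\ge0$, and $\liminf v\ge0$ at every point of $\bar U\setminus U$. Then $v\ge0$.

Indeed, at a negative minimum of $v+\varepsilon\Theta$ we would have $A(v+\varepsilon\Theta)\le0$. This holds also on $\Gamma_0$, because $b^d>0$ there. The same principle applies to $-L$ on bounded sets.

**Charts.** Near $z_*\in E$, flatten $\Gamma_1$ by a diffeomorphism that preserves $y$ and is tangent to the coordinates of §1.3. This preserves our function spaces and the form of $A$. Locally $\Omega=K$ and $E=\{r=0\}$, and $\Gamma_1$ is the *face* $\{\ell=0\}$, where $\ell=x\sin\omega-y\cos\omega$. After multiplying $A$ by a constant,

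$$|(A+L)v|\le C|z|\big(y|D^2v|+|Dv|\big)+C|v|. \tag{3}$$

We write $\dot K=\bar K\cap\{r>0\}$.

**Cells.** Let

$$\Sigma=K\cap\{\tfrac12<r<2,\ |t|_\infty<1\},\qquad \Sigma^*=K\cap\{\tfrac14<r<4,\ |t|_\infty<2\}.$$

A *cell* is a set $z_0+R\Sigma$ with $z_0\in\{r=0\}$ and $R>0$.

**Lemma 5.** *If $[g]_\alpha\le M$ on every cell, then $[g]_\alpha\le CM$ on $K$. The same holds locally near the origin.*

*Proof.* If $|z-z'|\le\frac14\max(r,r')$, both points lie in one cell. Otherwise put $R=4|z-z'|$, so that $d_c(z,z')\asymp R^{1/2}$. Move both points radially outwards to $r=R$, where they lie in one cell. The oscillation of $g$ on a cell of size $2^{-j}R$ is at most $CM(2^{-j}R)^{\alpha/2}$. Sum over $j\ge0$. ∎

**Hardy inequalities.** Let $m>-1$, and let $g$ have bounded support in $\bar K$. The one-dimensional Hardy inequality, applied parallel to the face and then radially, gives

$$\|g\|_m\le C\|yDg\|_m,\qquad \|r^{-j}g\|_m\le C\|r^{1-j}Dg\|_m\quad\text{if }j<\frac{m+2}p. \tag{4}$$

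The first inequality also holds on $\mathbb H$. It localizes to give $W^{1,p}_{m+p}\subset L^p_m$ on $\Omega$ and on $\Sigma^*$. Using this with a slightly smaller $m$, together with Rellich's theorem, we see that $W^{1,p}_m\subset L^p_m$ is compact on these sets.

**Approximation.** In a chart, put $g_\varepsilon(z)=\int g(z+\varepsilon w)\eta(w)\,dw$, where $\eta\in C_c^\infty(K)$ is a probability density. This operation does not increase $[\cdot]_\alpha$. It is uniformly bounded on $L^p_m$, since

$$\int_{\varepsilon w_d<y}\eta(w)(y-\varepsilon w_d)^m\,dw\le Cy^m .$$

Hence $C^\infty(\bar\Omega)$ is dense in $Y$ in case (S). In case (H), each $f\in Y$ is a uniform limit of smooth functions with norms at most $C\|f\|_Y$.

In case (S), $X\cap C^\infty(\bar\Omega)$ is also dense in $X$. Since $m+p>0$, we may first replace $u$ by $u(\cdot+\varepsilon(0,\cos\omega,\sin\omega))$. This function lies in unweighted $W^{k+2,p}$ and vanishes on the face, so the classical density theorem applies.

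## 3. Barriers

Write $\lambda=\lambda(z_*)$. For $H>0$ and $\xi=v/H$, direct computation gives

$$L\big(H\Phi(\xi)\big)=\Phi'(\xi)Lv+\big(\Phi(\xi)-\xi\Phi'(\xi)\big)LH+yH\Phi''(\xi)|\nabla\xi|^2. \tag{5}$$

The formal adjoint $L^\dagger$ of $L$ for the measure $y^{\beta-1}dz$ is obtained by changing the signs of $\tau$ and $\mathbf v$. Substitution in (2) shows that

$$h_{-\beta}=r^{-\beta}e^{\tau\vartheta},\qquad L^\dagger\big(r^{-\beta-\mu}e^{-\tau\vartheta}\phi_\mu\big)=0. \tag{6}$$

**Lemma 6.** *The number $\lambda$ exists, $\phi_\lambda>0$ on $[0,\omega)$, and $\phi_\lambda'(\omega)<0$. For $\mu>0$, we have $\mu<\lambda$ if and only if $\phi_\mu>0$ on $[0,\omega]$. The function $\lambda$ is lower semicontinuous on $E$.*

*Proof.* We have $\phi_0=1$. If $\phi_\mu>0$ on $[0,\omega]$, Harnack's inequality for $h_\mu$ at two points of an interior ray gives $2^\mu\le C$. So there is a least $\lambda>0$ for which positivity on $[0,\omega]$ fails. Then $\phi_\lambda\ge0$ there. Zeros in $(0,\pi)$ are simple, so the only zero in $[0,\omega]$ is $\omega$. This $\lambda$ is therefore the number defined in §1.3.

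Suppose $\mu>\lambda$ and $\phi_\mu>0$ on $[0,\omega]$. Comparison on large planar sectors gives $h_\lambda\le\varepsilon h_\mu$ for every $\varepsilon>0$, which is absurd. This proves the equivalence, which in turn shows that $\{\lambda>\mu\}$ is open in $E$. ∎

**Lemma 7.** *(a) For $-\beta<\mu<\lambda$ there is a positive function $w_\mu(x,y)\in C^\infty(\dot K)$, homogeneous of degree $\mu$, with $-Lw_\mu\ge r^{\mu-1}$.*

*(b) For $0<\mu<\lambda$ there is a positive function $W_\mu\in C^\infty(\bar K\setminus\{0\})$, homogeneous of degree $\mu$, with $-LW_\mu\ge|z|^{\mu-1}$.*

*(c) Let $d_E=\operatorname{dist}(\cdot,E)$. For $-\beta_*<\mu<\lambda_*$ there is $Z_\mu\in C^\infty(\bar\Omega\setminus E)$ with $Z_\mu\asymp1+d_E^\mu$ and $AZ_\mu\ge d_E^{\mu-1}$.*

*Proof.* (a) Choose $\mu'$ with $\max(\mu,0)<\mu'<\lambda$, and put

$$g=h_{-\beta}\,(h_{\mu'}/h_{-\beta})^{(\mu+\beta)/(\mu'+\beta)}.$$

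The exponent lies in $(0,1)$, and the quotient has nonzero radial derivative. So (5) gives $-Lg\ge c\,yr^{\mu-2}$. Also

$$L(yr^{\mu-1})=\beta r^{\mu-1}+O(yr^{\mu-2}).$$

A multiple of $g-\varepsilon yr^{\mu-1}$ works for small $\varepsilon$.

(b) Put $W=w_\mu(x+\delta|z|,y)$ and $\tilde r=|(x+\delta|z|,y)|$. Since $\omega<\pi$, the shifted point stays in the closed sector and $\tilde r\ge c(r+\delta|z|)$. The chain rule and the bound $y\le\min(\tilde r,|z|)$ give $-LW\ge(1-C\delta)\tilde r^{\mu-1}$. Fix a small $\delta$ and take a multiple of $W$.

(c) Take nonnegative cutoffs $\zeta_j$, supported in small charts, with sum $1$ near $E$. Let $w^{(j)}_\mu$ be the function from (a) in the $j$th chart. By (3),

$$A(\zeta_jw_\mu^{(j)})\ge c\,\zeta_jd_E^{\mu-1}-Cd_E^\mu .$$

Take $Z_\mu=C_1\sum_j\zeta_jw_\mu^{(j)}+C_2\Theta$, with $C_1$ and then $C_2$ large. ∎

Adding $\varepsilon Z_\mu$ with $\mu<0$ shows that, for bounded functions, the comparison principle needs no boundary inequality on $E$. In particular, $\sup|Gf|\le C\sup|f|$.

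Let $\mathcal P_n$ be the polynomials of degree at most $n$, with $\mathcal P_{-1}=\{0\}$. Let $\mathcal P_n^0=\ell\,\mathcal P_{n-1}$ be those vanishing on the face. Write $T^j_{z_0}$ for the Taylor polynomial of degree $j$ at $z_0$.

**Lemma 8.** *Let $0\le n<\lambda$ be an integer. Then $L:\mathcal P_n^0\to\mathcal P_{n-1}$ is bijective. For $z_0\in E$ near $z_*$, the map $P\mapsto T^{n-1}_{z_0}(AP)$ between these spaces is bijective, with uniformly bounded inverse.*

*Proof.* Suppose $P\in\mathcal P_n^0$ and $LP=0$. For $n<\mu<\lambda$, comparison on large balls gives $|P|\le\varepsilon W_\mu$ for all $\varepsilon>0$. So $L$ is injective, and the dimensions agree.

At $z_0=z_*$, the second map is block triangular with respect to homogeneous degree, and its diagonal blocks are those of $-L$. The claim for nearby $z_0$ follows by continuity. ∎

## 4. Hölder regularity

We prove Theorem 2(a) and sufficiency in case (H). Injectivity in case (H) is part of (T2).

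Let $f$ be smooth and $u=Gf$. Fix a noninteger $\mu\in(0,\lambda_*)$ and put $n=\lfloor\mu\rfloor$. Let $M=\|f\|_{C^{\mu-1}}$ if $\mu>1$, and $M=\sup|f|$ otherwise.

Work in a small chart $K\cap B_{R_0}$, and let $z_0\in E\cap B_{R_0/2}$. By Lemma 8 there is $P\in\mathcal P_n^0$, with coefficients bounded by $CM$, such that $T^{n-1}_{z_0}(f-AP)=0$. Thus

$$|A(u-P)|\le CM|z-z_0|^{\mu-1}.$$

If $R_0$ is small, (3) gives $A[W_\mu(\cdot-z_0)]\ge\frac12|z-z_0|^{\mu-1}$. By comparison,

$$|u-P|\le CM|z-z_0|^\mu\quad\text{in }K\cap B_{R_0}. \tag{7}$$

For small $R$, put $v(z)=R^{-\mu}(u-P)(z_0+Rz)$. Then $|v|\le CM$ on $\Sigma^*$, and $v=0$ on the face. It solves

$$A_Rv=g_R:=R^{1-\mu}(f-AP)(z_0+Rz),$$

where $A_R$ has coefficients $a$, $b$ and $Rc$, evaluated at $z_0+Rz$. By (T1) and the classical boundary estimates, uniformly in $R$ and $z_0$,

$$\|v\|_{\mathcal C^{j,2+\alpha}(\Sigma)}\le C_j\big(\|g_R\|_{\mathcal C^{j,\alpha}(\Sigma^*)}+M\big). \tag{8}$$

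The function $f-AP$ is smooth and is $O(|z-z_0|^n)$. So $g_R$ is bounded in every $C^j$, and

$$|D^jGf|\le C_{f,j,\mu}\,(1+d_E^{\mu-j})\qquad(j\ge0). \tag{9}$$

The case $j=n+1$, with the chaining argument of Lemma 5, gives $Gf\in C^\mu(\bar\Omega)$. This proves Theorem 2(a).

Now assume $s=k+1+\alpha/2<\lambda_*$, and take $\mu=s$ and $n=k+1$. Since $d_c(z,z')\le|z-z'|^{1/2}$, we have $M\le C\|f\|_Y$. Dilation by $R$ multiplies $d_c$ by $R^{1/2}$. Together with $T^k_{z_0}(f-AP)=0$, this gives

$$\|g_R\|_{\mathcal C^{k,\alpha}(\Sigma^*)}\le C\|f\|_Y .$$

Apply (8) with $j=k$ and scale back. Because $D^{k+1}P$ is constant, on every small cell

$$\sum_{j\le k+1}\sup|D^ju|+\sup|yD^{k+2}u|+[D^{k+1}u]_\alpha+[yD^{k+2}u]_\alpha\le C\|f\|_Y .$$

Lemma 5 and the local estimates away from $E$ give $\|Gf\|_X\le C\|f\|_Y$. Approximation and the Arzelà–Ascoli theorem extend solvability, with this bound, to all $f\in Y$. ∎

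## 5. Sobolev regularity

Throughout this section $1<p<\infty$ and $0<(m+1)/p<\beta$. Note that $s=k+1-(m+2)/p>-\beta$.

### 5.1. Away from the corners

Let $\Delta'$ be the Laplacian in the horizontal variables. As in [FP1, Lemma 4.2],

$$\partial_y^jLu=(L+j\partial_y)\partial_y^ju+j\Delta'\partial_y^{j-1}u .$$

Apply (T3) for $L+j\partial_y$, and (4), to the horizontal derivatives of order $k-j$ of $\partial_y^ju$, for $j=0,\dots,k$ in turn. The last term is controlled by the preceding step. Hence

$$\|D^{k+1}u\|_m+\|yD^{k+2}u\|_m\le C\|D^kLu\|_m,\qquad u\in C_c^\infty(\bar{\mathbb H}). \tag{10}$$

**Lemma 9.** *Let $m\le m'<\beta p-1$. If $v\in C^\infty(\overline{\Sigma^*})$ vanishes on the face, then*

$$\|v\|_{W^{k+2,p}_{m+p}(\Sigma)}\le C\big(\|Lv\|_{W^{k,p}_m(\Sigma^*)}+\|v\|_{L^p_{m'}(\Sigma^*)}\big).$$

*Proof.* Away from $\{y=0\}$ this is classical. Near $\{y=0\}$ we use a finite chain of nested half-balls. In each inequality below, the right side is taken on a slightly larger half-ball than the left.

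Summing the scaled interior estimates over balls of radius comparable to $y$ gives

$$\|yDv\|_m\le C(\|v\|_m+\|yLv\|_m).$$

For a cutoff $\zeta$, the $W^{j,p}_m$ norm of $[L,\zeta]v$ is at most $C(\|v\|_{W^{j,p}_m}+\|yD^{j+1}v\|_m)$. So (10) and induction on the order prove the lemma when $m'=m$.

Let $m\le m_1\le\min(m+p,m')$. By (4) and the case just proved,

$$\|v\|_m\le C\|v\|_{W^{1,p}_{m_1}}\le C(\|Lv\|_{m_1}+\|v\|_{m_1}).$$

Finitely many such steps reach $m'$. ∎

### 5.2. The wedge

Assume $s<\lambda$. Fix $m'\in[m,\beta p-1)$ so close to $\beta p-1$ that

$$\nu:=\frac{m'+1-\beta}{p-1}\in(0,\beta)\setminus\{1\}.$$

**Lemma 10.** *If $v\in C_c^\infty(\dot K)$ vanishes on the face, then*

$$\int_K|r^{-s}v|^p\Big(\frac yr\Big)^{m'}\frac{dz}{r^2}\le C\int_K|r^{1-s}Lv|^p\Big(\frac yr\Big)^{m'}\frac{dz}{r^2}.$$

*Proof.* Put

$$H=w_s+\frac{\varepsilon}{\nu-1}\,y^{1-\nu}r^{s+\nu-1}.$$

Then

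$$-LH\ge r^{s-1}\big[1+\varepsilon(y/r)^{-\nu}(\beta-\nu-Cy/r)\big].$$

For small $\varepsilon$ and a small $c>0$, it follows that

$$-LH\ge g:=c\,r^{s-1}(y/r)^{-\nu},\qquad cr^s\le H\le Crg,\qquad|\nabla H|\le Cg.$$

Choose $\mu$ with $\max(s,0)<\mu<\lambda$, and put

$$\Psi=\big(r^{-\beta-\mu}e^{-\tau\vartheta}\phi_\mu\big)^{(\beta+s)/(\beta+\mu)}.$$

Then $\Psi\asymp r^{-\beta-s}$. By (6) and concavity, $L^\dagger\Psi\le0$.

Let $\xi=v/H$, which is bounded. Let $\Phi(\xi)=(\xi^2+\eta^2)^{p/2}-\eta^p$ with $\eta>0$, and $F=H\Phi(\xi)$. By (5) and convexity,

$$LF\ge-|\Phi'||Lv|+(\xi\Phi'-\Phi)g.$$

Both $F$ and $\nabla F$ vanish on the face, and $F+|\nabla F|=O(y^{-\nu})$. Apply Green's formula to $(\Psi LF-FL^\dagger\Psi)y^{\beta-1}$ on $K\cap\{y>\delta\}$. The only boundary term has integrand $\pm y^\beta(\Psi F_y-F\Psi_y)$ on $\{y=\delta\}$. It is $O(\delta^{\beta-\nu})$, and so tends to zero.

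Let $\delta\to0$ and then $\eta\to0$. With $d\pi=g\Psi y^{\beta-1}dz$, which is finite on the support of $v$, we obtain

$$(p-1)\int|\xi|^p\,d\pi\le p\int|\xi|^{p-1}\,|Lv/g|\,d\pi .$$

By Hölder's inequality and $H\le Crg$,

$$\int|v/r|^pg^{-p}\,d\pi\le C\int|Lv|^pg^{-p}\,d\pi .$$

Finally, the choice of $\nu$ gives $g^{-p}d\pi\asymp r^{(1-s)p-2}(y/r)^{m'}dz$. ∎

**Proposition 11.** *If $s<\lambda$ and $u\in C_c^\infty(\bar K)$ vanishes on the face, then*

$$\|D^{k+1}u\|_m+\|yD^{k+2}u\|_m\le C\|D^kLu\|_m .$$

*Proof.* Put $f=Lu$ and $n=\max(0,\lfloor s\rfloor)$. Then $n\le k$, $n<\lambda$ and $n+1>s$.

Enumerate the cells $\Sigma_i=z_i+R_i\Sigma$ with $R_i\in2^{\mathbb Z}$ and $z_i\in R_i\mathbb Z^{d-2}\times\{0\}$. The sets $\Sigma_i^*=z_i+R_i\Sigma^*$ have bounded overlap. Write $j\sim i$ if $\Sigma_i^*\cap\Sigma_j^*\ne\emptyset$. Up to translation and dilation, there are finitely many such pairs. Let $\{\chi_i\}$ be a smooth partition of unity on $\dot K$, with $\chi_i=0$ on $K\setminus\Sigma_i$ and $|D^l\chi_i|\le C_lR_i^{-l}$. Write $\|\cdot\|_{(i)}$ for the norm of $L^p_m(\Sigma_i^*)$.

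*Step 1: local polynomials.* Define

$$N_i=\sum_{l=n}^kR_i^{l-k}\|D^lf\|_{(i)},\qquad N_i^*=\sum_{j\sim i}N_j .$$

Since $k-n<(m+2)/p$, the radial inequality in (4) gives

$$\sum_i(N_i^*)^p\le C\|D^kf\|_m^p. \tag{11}$$

Fix a ball $B\Subset\Sigma$. Let $\Pi_i\in\mathcal P_{n-1}$ be the $L^2(z_i+R_iB)$ projection of $f$. The Poincaré inequality, which follows from the compact embedding in Section 2, gives

$$\sum_{l=0}^kR_i^{l-k}\|D^l(f-\Pi_i)\|_{(i)}\le CN_i. \tag{12}$$

By Lemma 8 there is a unique $P_i\in\mathcal P_n^0$ with $LP_i=\Pi_i$. The operator $L$ is invariant under translation in $t$ and homogeneous of degree $-1$. Equivalence of norms on polynomials therefore gives, for $j\sim i$,

$$R_i^{-k-1}\|P_j-P_i\|_{(i)}\le CR_i^{-k}\|\Pi_j-\Pi_i\|_{L^p_m(\Sigma_i^*\cap\Sigma_j^*)}\le CN_i^* .$$

Put $Q=\sum_j\chi_jP_j$. Since $Q-P_i=\sum_j\chi_j(P_j-P_i)$,

$$\sum_{l=0}^2R_i^{l-k-1}\|D^l(Q-P_i)\|_{(i)}\le CN_i^*. \tag{13}$$

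*Step 2: the remainder.* Let $v=u-Q$. It has bounded support and vanishes on the face. On $\Sigma_i^*$ we have $Lv=(f-\Pi_i)-L(Q-P_i)$. So (11)–(13) give

$$\|r^{-k}Lv\|_m\le C\|D^kf\|_m .$$

We check that Lemma 10 applies to $v$. The polynomial $T^n_{z_i}u$ lies in $\mathcal P_n^0$, and $LT^n_{z_i}u=T^{n-1}_{z_i}f$. Hence $P_i-T^n_{z_i}u=O(R_i^{n+1})$ on $\Sigma_i^*$. It follows that $|D^lv|\le C_u\,r^{n+1-l}$ for $l\le2$. Cutting $v$ off at $r\asymp\varepsilon$ produces a commutator whose contribution to the right side of Lemma 10 is $O(\varepsilon^{(n+1-s)p})$. This tends to zero.

Since $r^{-sp-2}=r^{m-(k+1)p}$ and $m'\ge m$, Lemma 10 yields

$$\int_Kr^{-(k+1)p}|v|^p(y/r)^{m'-m}y^m\,dz\le C\|D^kf\|_m^p. \tag{14}$$

*Step 3: summation.* Apply the rescaled Lemma 9 to $u-P_i=v+(Q-P_i)$. Using $D^{k+2}P_i=0$, (12) and (13),

$$\|yD^{k+2}u\|^p_{L^p_m(\Sigma_i)}\le C(N_i^*)^p+C\int_{\Sigma_i^*}r^{-(k+1)p}|v|^p(y/r)^{m'-m}y^m\,dz .$$

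Sum over $i$ and use (11) and (14). The bound for $D^{k+1}u$ follows from (4). ∎

### 5.3. Sufficiency and injectivity in case (S)

**Surjectivity.** Assume $s<\lambda_*$. For smooth $u$ supported in a chart of radius $R$,

$$\|D^k(A+L)u\|_m\le CR\big(\|yD^{k+2}u\|_m+\|D^{k+1}u\|_m\big)+C\|u\|_{W^{k+1,p}_{m+p}} .$$

Use Proposition 11 near $E$, estimate (10) near $\Gamma_0$, and the classical estimates elsewhere. A partition of unity and density give

$$\|u\|_X\le C\big(\|Au\|_Y+\|u\|_{W^{k+1,p}_{m+p}}\big),\qquad u\in X.$$

The embedding $X\subset W^{k+1,p}_{m+p}$ is compact. So $A$ has closed range and finite-dimensional kernel.

For smooth $f$, estimate (9) with $\max(s,0)<\mu<\lambda_*$ shows that $Gf\in X$. Indeed, the most singular integral is $\int_0^1r^{(\mu-s)p-1}dr<\infty$. So the range is dense, and $A$ is onto.

**Injectivity.** Now let $s$ be arbitrary. Choose $p_0\in(1,p)$ close to $1$, and $m_0$, such that

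$$\frac{m+1}p<\frac{m_0+1}{p_0}<\beta_*,\qquad 1-\frac{m_0+2}{p_0}\le0 .$$

Let $X_0,Y_0$ be the spaces for $(k,p,m)=(0,p_0,m_0)$. Hölder's inequality gives $X\subset X_0$.

For $N\ge0$, the operator $A_N=A-N\partial_y$ satisfies our assumptions, and its corner exponents are positive. By the first part, $A_N:X_0\to Y_0$ is a surjective Fredholm operator. By continuity of the Fredholm index, $\dim\ker A_N$ does not depend on $N$.

Any $u\in\ker A_N$ is smooth on $\Omega\cup\Gamma_1$. The scaled classical estimates give $|u|\le Cy^{-M}$, where $M=(m_0+d)/p_0$ is independent of $N$. For large $N$,

$$A_N(y^{-M-1})\ge(M+1)y^{-M-2}\big(b^d+N-(M+2)a^{dd}\big)>0 .$$

The classical maximum principle on $\Omega\cap\{y>\delta\}$, with $\delta\to0$, gives $|u|\le\varepsilon y^{-M-1}$ for every $\varepsilon>0$. So the kernel is trivial for large $N$, and hence for $N=0$. ∎

## 6. Sharpness

### 6.1. Necessity in Theorem 1

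Suppose $A:X\to Y$ is an isomorphism. Then $A^{-1}f=Gf$ for smooth $f$. In case (H) this follows from (T2). In case (S) both functions lie in $X_0$, where $A$ is injective.

Fix $z_*\in E$ and $0<\varepsilon<\min(\frac12,\lambda_*)$.

**Lemma 12.** *Let $U(x,y)$ have bounded support in the closed planar sector, be smooth for $r>0$, and vanish on the face. Assume that $|D^jU|\le Cr^{\varepsilon-j}$ for $j\le2$, and that $F=-LU$ is smooth up to the vertex.*

*In case (S), $yD^{k+2}U$ belongs to $L^p_m$ of the sector. In case (H), $[D^{k+1}U]_\alpha\le C_0[D^kF]_\alpha$, with $C_0$ independent of $U$.*

*Proof.* Take $\eta\in C_c^\infty(\mathbb R^{d-2};[0,1])$ equal to $1$ on the unit ball; omit it if $d=2$. For small $R$, define in the chart

$$U_R=U(x/R,y/R)\,\eta(t/\sqrt R),\qquad f_R=R^{-1}F(x/R,y/R)\,\eta(t/\sqrt R).$$

On their supports $r\le CR$ and $|z|\le C\sqrt R$. By (3),

$$|AU_R-f_R|\le CR^{1/2-\varepsilon}r^{\varepsilon-1}+CR^{-1/2}\le CR^{1/2-\varepsilon}r^{\varepsilon-1}.$$

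Comparison with $Z_\varepsilon$ gives $\sup|Gf_R-U_R|\to0$ as $R\to0$. Thus, for any choice of $|t_R|<\sqrt R$, the functions

$$V_R(x,y)=(Gf_R)(t_R,Rx,Ry)$$

converge to $U$ uniformly on bounded sets.

In case (S), $\|Gf_R\|_X^p\le C\|f_R\|_Y^p\le CR^{-sp+(d-2)/2}$. By Fubini's theorem, we can choose $t_R$ so that $\|yD^{k+2}V_R\|_m$ stays bounded. Weak lower semicontinuity gives the claim.

In case (H), $[D^{k+1}V_R]_\alpha\le CR^s\|f_R\|_Y$. We have $Rf_R(Rz)=F(x,y)\eta(\sqrt R\,t)$, and all derivatives of $\eta(\sqrt R\,t)$ tend to zero. Hence $\limsup R^s\|f_R\|_Y\le C[D^kF]_\alpha$. Lower semicontinuity again gives the claim. ∎

Suppose now that $\lambda=\lambda(z_*)\le s$. Define

$$S=\begin{cases}h_\lambda,&\lambda\notin\mathbb N,\\ \partial_\mu h_\mu|_{\mu=\lambda}-c_1y^\lambda,&\lambda\in\mathbb N,\end{cases}$$

where $c_1$ is chosen so that $S$ vanishes on the face. This is possible because $\partial_\mu h_\mu=h_\mu\log r+r^\mu\partial_\mu\phi_\mu$ and $h_\lambda$ vanishes there. In both cases $LS$ is a polynomial. Since $\lambda<k+2$,

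$$\partial_r^{k+2}S=c_2\,r^{\lambda-k-2}\phi_\lambda(\vartheta),\qquad c_2\ne0 .$$

Apply Lemma 12 to $U=\zeta(r)S$, where $\zeta$ is a cutoff equal to $1$ near $0$.

In case (S), we obtain $\int_0^1r^{(\lambda-s)p-1}dr<\infty$, a contradiction.

In case (H), compare $\partial_r^{k+1}S$ at radii $r$ and $2r$ on an interior ray. This gives $r^{\lambda-k-1}\le Cr^{\alpha/2}$ for small $r$, which excludes $\lambda<s$.

It remains to exclude $\lambda=s$ in case (H), where $\lambda$ is not an integer. Take $U=h_\lambda\,\psi(N^{-1}\log r)$, with $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Then $|D^jLU|\le C_jN^{-1}r^{\lambda-1-j}$. By scaling and Lemma 5, $[D^kLU]_\alpha\le C/N$. But $U=h_\lambda$ on $1<r<2$, so $[D^{k+1}U]_\alpha$ is bounded below. For large $N$ this contradicts Lemma 12.

This completes the proof of Theorem 1. ∎

### 6.2. Proof of Theorem 2(b)

Work in a chart at a corner where $\lambda=\lambda_*$.

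**The case $\lambda=n\in\mathbb N$.** The map $P\mapsto T_0^{n-1}(AP)$ from $\mathcal P_n^0$ to $\mathcal P_{n-1}$ annihilates $h_n$. So it is not onto. Choose a smooth $f$ with $T_0^{n-1}f$ outside its range.

Suppose $u=Gf\in C^\mu$ for some $\mu>n$, and let $P=T_0^nu\in\mathcal P_n^0$. The first nonzero homogeneous Taylor term $\Pi$ of $f-AP$ has degree $j\le n-1$. The functions $v_R=R^{-j-1}(u-P)(Rz)$ tend to zero locally uniformly, while $A_Rv_R\to\Pi$. Passing to the limit in distributions gives $\Pi=0$, a contradiction.

**The case $\lambda\notin\mathbb N$.** Let $0\le f\in C_c^\infty(\Omega)$ be nonzero, and let $u=Gf$. The strong maximum principle gives $u>0$ in $\Omega$.

We claim that $u>0$ also at each point $(z_1',0)\in\Gamma_0$, where $z'$ denotes the horizontal variables. The function $g=y-|z'-z_1'|^2$ satisfies $Ag<0$ on $\{g>0,\ y<\delta\}$ for small $\delta$. So $u\ge\varepsilon g$ there for some $\varepsilon>0$. If $u(z_1',0)=0$, then $Au=-b^du_y<0$ at that point, which is false.

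Fix $\lambda<\mu<2\lambda$. Lemma 6 gives $|\nabla h_\lambda|\asymp r^{\lambda-1}$. Hence, for $0\le\vartheta<\omega$,

$$L(h_\lambda^{\mu/\lambda})\ge c\,yr^{\mu-2},\qquad L(yr^{\mu-\lambda-1}h_\lambda)=\beta r^{\mu-1}+O(yr^{\mu-2}).$$

For $0<\varepsilon_2\ll\varepsilon_1\ll1$, the homogeneous function

$$v=h_\lambda^{\mu/\lambda}+\varepsilon_1yr^{\mu-\lambda-1}h_\lambda-\varepsilon_2r^\mu$$

therefore satisfies $Lv\ge cr^{\mu-1}$. It is positive at $\vartheta=0$ and first vanishes at some angle $\omega'<\omega$.

Put $V(z)=v(x-\delta|z|,y)$ on the cone $K'\subset\bar{\mathbb H}$ where $(x-\delta|z|,y)$ is nonzero and has angle in $[0,\omega')$. Then $V=0$ on $\overline{K'}\setminus K'$, and $\ell\ge\delta|z|\sin\omega$ on $\overline{K'}$. The computation in Lemma 7(b), together with (3), gives $AV<0$ on $K'\cap B_{R_1}$ for small $\delta$ and $R_1$.

Since $u$ has a positive minimum on $\overline{K'}\cap\partial B_{R_1}$, comparison gives $u\ge cV$. Also, (7) holds with $P=0$, because $f$ vanishes near $E$. So for all $0<\mu'<\lambda<\mu<2\lambda$ and small $x>0$,

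$$c\,x^\mu\le u(0,x,0)\le Cx^{\mu'} .$$

As $\lambda$ is not an integer, $u(0,x,0)$ cannot equal a polynomial plus $O(x^{\lambda+\varepsilon})$ for any $\varepsilon>0$. ∎

## 7. The Heston operator

The normalized horizontal coordinate is $\pm|\sigma|(1-\varrho^2)^{-1/2}(x-\varrho y/\sigma)$. Hence

$$\tau=\pm\frac{2b_1}{|\sigma|\sqrt{1-\varrho^2}},$$

with the plus sign at left endpoints of $\Gamma_0$ and the minus sign at right endpoints. The weight $m=\beta-1$ is allowed in (S) for every $p>1$.

**Proof of Corollary 4.** Here $s=(1-\beta)/2$. If $\beta\ge1$, then $s\le0<\lambda_*$.

Let $\beta<1$. The function $\psi=\cos^{2s}(\vartheta/2)$ solves (2) with $\mu=s$ and $\tau=0$, and it is positive on $[0,\pi)$. So if $b_1=0$, Lemma 6 gives $s<\lambda$ for every angle.

If $b_1\neq0$, then $\tau>0$ at one type of endpoint. Suppose that $\phi_s>0$ on $[0,\pi)$ for this $\tau$. Put

$$J=e^{-\tau\vartheta}\sin^\beta\vartheta,\qquad \mathcal W=J(\psi'\phi_s-\psi\phi_s').$$

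Then $\mathcal W(0)=0$, and (2) gives $\mathcal W'=\tau sJ\psi\phi_s/\sin\vartheta>0$. Near $\pi$ it follows that

$$(\phi_s/\psi)'=-\frac{\mathcal W}{J\psi^2}\le-c(\pi-\vartheta)^{\beta-2}.$$

The right side is not integrable, which contradicts $\phi_s>0$. Thus $\phi_s$ has a zero in $(0,\pi)$, and $\lambda\le s$ when $\omega$ is close to $\pi$. Theorem 1 completes the proof. ∎

**Proof of Corollary 3.** Testing the equation with $\zeta^2u$ bounds the local $H^1(\mathfrak w)$ norm of $u$ by the right side of the estimate. By the classical theory and a covering argument, it suffices to work near a point $z_1\in\bar{\mathscr O}\cap\partial\mathbb H\cap B_{R_0}(z_0)$.

*Step 1: an auxiliary domain.* Choose an admissible $\Omega\subset B_{R_0}^+$ that agrees with $\mathscr O$ near $z_1$ and has very small angles at all corners other than $z_1$. Since $\phi_{k+1}(0)=1$, Lemma 6 gives $\lambda>k+1$ at those corners. Theorem 1 then applies on $\Omega$ with $m=\beta-1$, for all orders $j\le k$ and all exponents in $[2,p]$.

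*Step 2: $H^2$ regularity.* Let $\zeta$ be a cutoff supported near $z_1$. Then $\zeta u\in H_0^1(\Omega\cup\Gamma_0,\mathfrak w)$ is a variational solution of

$$A(\zeta u)=\zeta f+[A,\zeta]u\in L^2(\Omega,\mathfrak w). \tag{15}$$

The commutator is a combination of $u$ and $yDu$ with smooth coefficients. Theorem 1 gives an $H^2$ solution with the same right side, and by density this is also a variational solution.

Let $w$ be the difference of the two solutions. Testing with $e^{\gamma\sqrt{1+x^2}}w$ gives

$$\int_\Omega\Big(\frac y2\big(w_x^2+2\varrho\sigma w_xw_y+\sigma^2w_y^2\big)+c_0w^2\Big)y^{\beta-1}e^{-2\kappa y/\sigma^2}\,dz=0 .$$

So $w=0$, and $\zeta u\in W^{2,2}_{m+2}(\Omega)$.

*Step 3: raising the exponent.* Let $2\le p_1\le p_2$ and $m_1=(m+2)p_1/p_2-2$. The planar Sobolev inequality on sets of diameter comparable to $y$, followed by (4), gives

$$\|g\|_{L^{p_2}_m}\le C\big(\|g\|_{L^{p_1}_{m_1}}+\|yDg\|_{L^{p_1}_{m_1}}\big)\le C\|g\|_{W^{1,p_1}_m},$$

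provided $m_1>\max(-1,m-2)$. This holds whenever $p_2/p_1$ is below a constant greater than $1$ that depends only on $\beta$. Apply the inequality to $u$ and $yDu$, and then use (15) and Theorem 1. After finitely many steps with shrinking cutoffs, $u\in W^{2,p}_{m+p}$ near $z_1$.

*Step 4: raising the order.* If $u\in W^{j+1,p}_{m+p}$ near $z_1$ and $j\le k$, then the right side of (15) lies in $W^{j,p}_m$. Theorem 1 gives $u\in W^{j+2,p}_{m+p}$ near $z_1$. Each step comes with its estimate, so the stated inequality follows.

*Sharpness.* Suppose $k+1-(\beta+1)/p\ge\lambda(z_0)$, and take the auxiliary domain with $z_1=z_0$. By Theorem 1, some $f\in Y$ has no solution in $X$. By Corollary 4, it has a variational solution. By the part already proved, that solution has the stated regularity near every point except possibly $z_0$. So the regularity fails at $z_0$. ∎
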